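\documentclass[10pt,a4paper,onecolumn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pm}{P_{\max}}
\newcommand{\F}{\mathcal{F}}
\begin{document}
\title{Exact power--efficiency boundary of Carnot-like heat engines with arbitrary isothermal and non-adiabatic dissipation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest fraction of its maximum power that a Carnot-like heat engine can deliver at a given efficiency, when each of its four strokes has its own family of dissipation laws. The laws need not be power laws, convex or monotonic. The families are only required to be closed under rescaling and addition. The exact boundary is given by a maximization over one variable. It shows that the bounds on the efficiency at maximum power alone imply a sharp bound at every other power. For power laws with unequal exponents, non-adiabatic dissipation changes the boundary, and part of the boundary can be out of reach of every engine in which a single stroke dissipates. The known results for a common exponent are special cases.
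\end{abstract}

\section{Introduction}

A heat engine working between reservoirs at temperatures $T_h>T_c$ absorbs the heat $Q_h$ and delivers the work $W$ in a cycle of duration $\tau$. Its efficiency $\eta=W/Q_h$ cannot exceed $\eta_C=1-T_c/T_h$, and for broad classes of dynamics the power $P=W/\tau$ vanishes as this limit is approached \cite{sst}. Finite time thermodynamics seeks the quantitative form of this trade-off. The usual benchmark is the efficiency $\eta_P$ at the maximum power $\Pm$ \cite{ca,ss}.

In the low-dissipation model, an isotherm of duration $t$ produces an entropy proportional to $1/t$, and $\eta_C/2\le\eta_P\le\eta_C/(2-\eta_C)$ \cite{espo}. Friction in the adiabatic strokes, called non-adiabatic dissipation, leaves these bounds intact if it also scales as $1/t$ \cite{wanghe}. For an entropy production proportional to $t^{-1/\delta}$ the bounds become \cite{wangtu,pon1}
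\begin{equation}\label{old}
\frac{\eta_C}{\delta+1}\le\eta_P\le\frac{\eta_C}{\delta+1-\delta\eta_C}.
\end{equation}
Ponmurugan \cite{pon2} showed that Eq.~(\ref{old}) survives non-adiabatic dissipation with the same $\delta$.

Other studies treat powers below the maximum. Bounds at arbitrary $P/\Pm$ are known for the low-dissipation model \cite{hr,ma18}, and so is the exact trade-off of an individual low-dissipation engine \cite{zys,ye}. Ma and Fu \cite{mafu} considered a power law for the cycle as a whole. Zhai \cite{zhai} recently obtained the exact boundary for two isotherms with any common exponent and instantaneous adiabats. Other laws were treated there numerically, one engine at a time. Izumida \cite{izu} computed the effect of a $1/t^2$ correction on $\eta_P$ to second order in $\eta_C$, and left its effect on the power--efficiency trade-off open.

A common exponent is a strong restriction. Slow isotherms show the $1/t$ scaling in experiment \cite{maexp}, whereas slow quantum adiabats show a $1/t^2$ scaling with oscillating terms \cite{chen}. Critical points \cite{deffner} and a controlled coupling to the bath \cite{panc} give still other exponents. Moreover, these scalings are asymptotic and need not hold at the durations that maximize the power. What is the trade-off when the strokes obey different laws of arbitrary form? In this paper we answer this question exactly for the four-stroke model of Ref.~\cite{pon2}. The answer is Eq.~(\ref{main}), and its main consequence is Eq.~(\ref{univ}).

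\section{Carnot-like heat engine with arbitrary dissipation laws}

The cycle has hot and cold isotherms ($i=h,c$) and two adiabats ($i=a,b$). Stroke $i$ lasts a time $t_i\ge0$ and produces the entropy $S_i=f_i(t_i)$. The period is $\tau=\sum_it_i>0$. As in Refs.~\cite{wanghe,pon2}, the heats absorbed by the working substance are
\begin{equation}
Q_h=T_h(\Delta S-S_h),\qquad Q_c=-T_c(\Delta S+S_c+S_a+S_b),
\end{equation}
where $\Delta S>0$ is its entropy change on the hot isotherm. Put $\kappa=T_h/T_c$, $w_h=\kappa$, $w_c=w_a=w_b=1$ and $T_i=w_iT_c$. The work output is
\begin{equation}\label{work}
W=Q_h+Q_c=W_0-\sum_iT_iS_i,\qquad W_0=(T_h-T_c)\Delta S.
\end{equation}
We consider operating points with $W>0$. Since $\eta_CQ_h-W=T_c\sum_iS_i$, it is convenient to measure the efficiency by
\begin{equation}\label{r}
r=\frac{\eta_C}{\eta}-1=\frac{T_c}{W}\sum_iS_i>0.
\end{equation}

A \emph{dissipation law} is any continuous function $f:[0,\infty)\to(0,\infty]$ that is finite for $t>0$ and tends to zero as $t\to\infty$. Each stroke takes its law from a nonempty family $\F_i$ with two properties:
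\begin{itemize}
\item[(i)] Amplitude and time scale are free: if $f(t)$ is in $\F_i$, so is $Af(Bt)$ for all $A,B>0$.
\item[(ii)] Losses can be superposed: the sum of two members of $\F_i$ is in $\F_i$.
\end{itemize}
An \emph{engine} is a choice of $\Delta S$ and of four laws $f_i\in\F_i$. Its maximum power $\Pm$ is the supremum of $P$ over the four durations. The engines with finite $\Pm$, at the given $T_h$ and $T_c$, form a \emph{class}. Finiteness is automatic if one of the laws diverges at $t=0$. The model of Ref.~\cite{pon2} is the class with $\F_i=\{At^{-1/\delta}:A>0\}$ for every $i$. We seek the boundary
\begin{equation}
\Pi(\eta)=\sup\,P/\Pm,
\end{equation}
where the supremum runs over all engines of the class and all their operating points of efficiency $\eta$.

Let $\hat f$ be the convex envelope of $f$, that is, the largest convex function below $f$ on $t>0$. It is positive: if $f\ge m>0$ on $[0,2t]$, the line $u\mapsto m(1-u/2t)$ lies below $f$. Being convex and tending to zero, it has strictly negative slopes. We define
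\begin{equation}\label{M}
M_i(s)=\sup_{f\in\F_i,\ t>0}\frac{\hat f(st)}{f(t)}
=\sup_{f\in\F_i,\ t>0}\frac{\hat f(st)}{\hat f(t)},\qquad s>0,
\end{equation}
with the value $+\infty$ allowed. The two suprema agree. The first is at most the second because $\hat f\le f$. If the first has a finite value $M$, then $t\mapsto\hat f(st)/M$ is convex and lies below $f$, hence below $\hat f$, which gives the reverse inequality. A supremum of the second kind is known in analysis as a dilation function \cite{kps}. For a power law $At^{-p}$ it equals $s^{-p}$.

The four families will enter only through
\begin{equation}\label{Psi}
\Psi(s)=\max_i\,w_i\,[M_i(s)-1],\qquad
Y(r)=\sup_{s>0}\frac{1-r\Psi(s)}{s}.
\end{equation}
We have $\Psi(1)=0$ and $\Psi\ge-1$. Also $\Psi(s)\to\infty$ as $s\to0$, because $M_i(s)\ge\hat f(1)/f(1/s)$. Hence $1\le Y(r)<\infty$. We now show that $\Pi=1/Y$.

\emph{Upper bound.} By the definition of $\Pm$,
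\[
W_0\le\sum_i\,[T_if_i(u_i)+\Pm u_i]
\]
for all durations $u_i$. This is the usual way of linearizing the maximization of a ratio \cite{dink}. The durations are independent, so $W_0\le\sum_im_i$ with $m_i=\inf_u[T_if_i(u)+\Pm u]$. The line $m_i-\Pm u$ lies below $T_if_i$, and therefore below $T_i\hat f_i$. Take an operating point with all $t_i>0$ and evaluate these lines at $u=st_i$. Then
\[
W_0\le\sum_iT_i\hat f_i(st_i)+s\Pm\tau\le\sum_iT_iM_i(s)S_i+s\Pm\tau .
\]
We subtract $\sum_iT_iS_i$, divide by $W$ and use Eqs.~(\ref{work}) and (\ref{r}). This gives
\begin{equation}\label{ineq}
1\le r\Psi(s)+s\,\frac{\Pm}{P}\qquad\mbox{for all } s>0.
\end{equation}
By continuity the same holds if some $t_i=0$. Thus $P/\Pm\le1/Y(r)$.

\emph{Choice of the laws.} For the converse, fix $r>0$ and $y>Y(r)$. We shall build an engine with an operating point that has this $r$ and $P/\Pm\ge1/y$. Since $r\Psi(s)+ys\ge1+(y-Y)s$ and $\Psi$ diverges at $s=0$, there is a $\gamma>0$ such that
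\begin{equation}\label{margin}
r\Psi(s)+ys>1+\gamma\qquad\mbox{for all } s>0.
\end{equation}
Let $k$ label the pairs consisting of a stroke $i(k)$ and a law $\phi_k\in\F_{i(k)}$ with $\phi_k(1)=1$. Define the convex functions
\[
H_k(s)=r\,w_{i(k)}\,[\hat\phi_k(s)-1]+ys .
\]
By property (i), $\sup_kH_k(s)=r\Psi(s)+ys$.

The sets $I_k=\{s>0:H_k(s)\le1+\gamma\}$ are bounded intervals, closed in $(0,\infty)$. By Eq.~(\ref{margin}) they have no common point. At least one of them is compact. Indeed, the divergence of $\Psi$ provides $k$ and $\epsilon>0$ with $rw_{i(k)}[\hat\phi_k(\epsilon)-1]>1+\gamma$, and then $I_k$ avoids $(0,\epsilon]$. It follows that finitely many $I_k$ have no common point. Since they are intervals, two of them, say $I_1$ and $I_2$, are disjoint (Helly's theorem on the line).

The next step is the separation argument of Ref.~\cite{fgh}. The set
\[
\{(z_1,z_2):\ z_1>H_1(s)\mbox{ and }z_2>H_2(s)\mbox{ for some }s>0\}
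\]
is open and convex, and does not contain $(1+\gamma,1+\gamma)$. A separating line gives $\mu_1,\mu_2\ge0$ with $\mu_1+\mu_2=1$ and $\mu_1H_1+\mu_2H_2\ge1+\gamma$ for all $s$. Every $H_k$ is at least $-r\kappa$, so we can mix in one law from each stroke with a small weight. We obtain finitely many weights $\mu_k>0$, involving all four strokes, such that
\begin{equation}\label{mix}
\sum_k\mu_k=1,\qquad\sum_k\mu_kH_k(s)\ge1\quad\mbox{for all } s>0.
\end{equation}

We use units in which the operating point will have $W=\tau=1$, and set
\begin{equation}\label{F}
F_i=\frac{r}{T_c}\sum_{k:\,i(k)=i}\mu_k\phi_k,\qquad W_0=1+\sum_iT_iF_i(1).
\end{equation}
Then $F_i\in\F_i$ by (i) and (ii), and $T_c\sum_iF_i(1)=r$. The envelope of a sum is at least the sum of the envelopes, so Eq.~(\ref{mix}) implies
\begin{equation}\label{G}
G(s)\equiv\sum_iT_i\hat F_i(s)+ys\ge W_0\qquad\mbox{for all } s>0.
\end{equation}

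\emph{Choice of the time scales.} Equation (\ref{G}) will limit the power when all durations are multiplied by a common factor. We now choose the time scales so that varying the durations independently does no better.

Let $s_0\ge0$ minimize the convex function $G$. If $s_0>0$, the functions $T_i\hat F_i$ have supporting lines at $s_0$ with slopes $-\beta_i<0$ such that $\sum_i\beta_i=y$. If $s_0=0$, then $G$ is nondecreasing. In that case the $T_i\hat F_i$ have finite limits and finite slopes $-\beta_i<0$ at zero, with $\sum_i\beta_i\le y$. In both cases put $\theta_i=\beta_i/\sum_j\beta_j$. Each function $T_i\hat F_i(u)+y\theta_iu$ is then minimal at $u=s_0$, so that
\begin{equation}\label{indep}
\sum_i\,[T_iF_i(u_i)+y\theta_iu_i]\ge G(s_0)\ge W_0\qquad\mbox{for all } u_i\ge0.
\end{equation}
Consider the engine with $f_i(t)=F_i(t/\theta_i)$ and $\Delta S=W_0/(T_h-T_c)$. At $t_i=\theta_i$ it has $W=\tau=1$ and the prescribed $r$. At arbitrary durations $t_i=\theta_iu_i$, Eq.~(\ref{indep}) reads $W\le y\tau$. Hence $\Pm\le y$, and the operating point $t_i=\theta_i$ has $P/\Pm\ge1/y$.

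\emph{Points below the boundary.} Suppose that all laws of at least one family diverge at $t=0$. We show that $P/\Pm=1/y$ then occurs exactly. Consider the convex set of data $(F_i,\theta_i)$ with $F_i\in\F_i$, $T_c\sum_iF_i(1)=r$, $\theta_i>0$ and $\sum_i\theta_i=1$. Each such choice defines an engine and an operating point with $P=1$, as above. Let
\[
K=\sum_i\min_{u\ge0}\,\{T_i[F_i(u)-F_i(1)]+y\theta_iu\},
\]
so that $K-1$ is the minimum of $y\tau-W$ over the durations. As a finite infimum of affine functions of the data, $K$ is concave and upper semicontinuous on every segment, and hence continuous there.

The data constructed above have $K\ge1$. Taking $u=1/(3y)$ for the cold stroke and $u=1$ for the others gives
\[
K\le T_cF_c\big(1/(3y)\big)+\tfrac13+y(1-\theta_c).
\]
This is less than one if $F_c$ has a small amplitude and $\theta_c$ is close to one. Therefore $K=1$ for some intermediate data. The minimizing durations then satisfy $W=y\tau$, and $\tau>0$ because one law diverges at zero. Thus $\Pm=y$.

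Since $y>Y(r)$ was arbitrary, we have proved the following.

\medskip\noindent
\textbf{Result 1.} \emph{For every class and every $0<\eta<\eta_C$,}
\begin{equation}\label{main}
\boxed{\ \frac{1}{\Pi(\eta)}=\sup_{s>0}\ \frac1s\left\{1-\frac{\eta_C-\eta}{\eta}\,\max_i\,w_i\,[M_i(s)-1]\right\}.\ }
\end{equation}
\emph{If all laws of at least one family diverge at $t=0$, every value $0<P/\Pm<\Pi(\eta)$ is attained at efficiency $\eta$.}

\section{Discussions}

We first recover the known case. Elementary calculus gives, for $p,x>0$,
\begin{equation}\label{Lam}
\max_{s>0}\frac{1+x-xs^{-p}}{s}=\frac1{\Lambda_p(x)},\qquad
\Lambda_p(x)=\frac{(1+p)^{1+1/p}}{p}\,\frac{x^{1/p}}{(1+x)^{1+1/p}}.
\end{equation}
The maximum lies at $s^p=(1+p)x/(1+x)$, which is at most one exactly when $x\le1/p$.

The function $\Lambda_p$ has a direct meaning. Suppose that only stroke $i$ takes time and dissipates, with the law $At^{-p}$, and that it loses the fraction $z$ of $W_0$. Then $z/(1-z)=w_ir$ and $P\propto(1-z)z^{1/p}$, so
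\begin{equation}\label{single}
\frac{P}{\Pm}=\frac{(1-z)z^{1/p}}{\max_{0<\zeta<1}(1-\zeta)\zeta^{1/p}}=\Lambda_p(w_ir).
\end{equation}
We call this the single-stroke curve of stroke $i$.

If all strokes have the exponent $p=1/\delta$, then $\Psi=\kappa(s^{-p}-1)$ for $s\le1$ and $\Psi=s^{-p}-1$ for $s\ge1$. Equation (\ref{main}) gives $\Pi=\Lambda_p(\kappa r)$ for $r\le\delta/\kappa$, $\Pi=\Lambda_p(r)$ for $r\ge\delta$, and $\Pi=1$ in between. The middle range is Eq.~(\ref{old}). The two outer pieces are the boundaries in Eq.~(18) of Ref.~\cite{zhai}, now with non-adiabatic dissipation included.

\emph{Efficiency at maximum power.} For a general family, let $p_i^-$ and $p_i^+$ be the infimum and supremum of the local exponent $-t\hat f'(t)/\hat f(t)$. They are taken over $f\in\F_i$, $t>0$ and both one-sided derivatives. Integration gives
\begin{equation}\label{Mp}
M_i(s)\le s^{-p_i^+}\quad(s<1),\qquad M_i(s)\le s^{-p_i^-}\quad(s>1).
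\end{equation}
Define
\begin{equation}\label{q}
q_-=\min_iw_ip_i^-,\qquad q_+=\max_iw_ip_i^+,\qquad
\eta_\pm=\frac{q_\pm}{1+q_\pm}\,\eta_C,
\end{equation}
with $\eta_+=\eta_C$ if $q_+=\infty$.

Call $t\ge0$ a contact point of $f$ if it minimizes $f(u)+\lambda u$ for some $\lambda>0$, and give it the exponent $\nu=\lambda t/f(t)$. For $f\in\F_i$ we have $p_i^-\le\nu\le p_i^+$. If $t>0$, this holds because $f(t)=\hat f(t)$ and $-\lambda$ is a supporting slope of $\hat f$. If $t=0$, then $\nu=0$ and $f(0)$ is finite. In that case $p_i^-=0$, since $p_i^->0$ would force $\hat f$ to diverge at zero.

Contact exponents also come arbitrarily close to $p_i^\pm$. To see this, take a one-sided tangent $m-\lambda u$ of $\hat f$ at any $t>0$. The function $f(u)+\lambda u-m$ has minimum zero. Let $t_1\le t_2$ be its first and last zeros. If $t>t_2$, choose $t'\in(t_2,t)$. The function is positive on $[t',\infty)$ and grows linearly, so it lies above $\epsilon(u-t')$ for some $\epsilon>0$. This would give $\hat f(t)>m-\lambda t$, a contradiction. The line $\epsilon(t'-u)$ excludes $t<t_1$ in the same way. Thus $t_1\le t\le t_2$, and $\hat f$ is linear between the contact points $t_1$ and $t_2$. Since $\lambda u/(m-\lambda u)$ increases with $u$, their exponents enclose the local exponent at $t$.

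At maximum power, each $t_i$ minimizes $T_if_i(u)+\Pm u$. It is therefore a contact point, with $\nu_i=\Pm t_i/(T_iS_i)$. Inserting $W=\Pm\tau$ in Eq.~(\ref{r}) yields
\begin{equation}\label{mean}
\frac{\eta_P}{\eta_C-\eta_P}=\frac{\sum_iw_i\nu_iS_i}{\sum_iS_i},
\end{equation}
so $\eta_-\le\eta_P\le\eta_+$.

Conversely, choose a law and a contact point $(t,\lambda)$ for each stroke, not all at $t=0$. Choose also any $S_i>0$ and $P>0$. Rescale the law of stroke $i$ to $f_i(u)=Af(Bu)$, with $A=S_i/f(t)$ and $B=P/(T_iA\lambda)$. Then $t_i=t/B$ minimizes $T_if_i(u)+Pu$ and has the same exponent. With $W_0=\sum_i(T_iS_i+Pt_i)$ we have $W\le P\tau$ for all durations, with equality at these $t_i$. The exponents and the weights in Eq.~(\ref{mean}) can thus be chosen freely. Concentrating the weight on one stroke shows that both $\eta_-$ and $\eta_+$ are approached.

\emph{From maximum power to arbitrary power.} For $w\ge1$ and $z>0$, Bernoulli's inequality gives $w(z^{1/w}-1)\le z-1$. Since $q_-/w_i\le p_i^-\le p_i^+\le q_+/w_i$, Eq.~(\ref{Mp}) implies
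\[
\Psi(s)\le s^{-q_+}-1\quad(s<1),\qquad\Psi(s)\le s^{-q_-}-1\quad(s>1).
\]
By Eq.~(\ref{Lam}) and the position of its maximum, $\Pi\le\Lambda_{q_+}(r)$ for $r\le1/q_+$ and $\Pi\le\Lambda_{q_-}(r)$ for $r\ge1/q_-$. Both become equalities for the power laws with exponents $p_h=q_+/\kappa$, $p_c=q_-$ and $p_a=p_b=q_+$, for which $\Psi=\max(s^{-q_-},s^{-q_+})-1$.

In the remaining range $q_-\le1/r\le q_+$, we use that $\hat f$ lies above its tangents. This gives $\Psi(s)\ge q_+(1-s)$ for $s<1$ and $\Psi(s)\ge q_-(1-s)$ for $s>1$. Hence $r\Psi(s)\ge1-s$ and $\Pi=1$. Writing $\Lambda_{q_\pm}(r)$ in terms of efficiencies, we arrive at the following.

\medskip\noindent
\textbf{Result 2.} \emph{In every class, the infimum and supremum of $\eta_P$ are the values $\eta_-$ and $\eta_+$ of Eq.~(\ref{q}), and $\Pi=1$ between them. Outside this range every operating point of every engine obeys}
\begin{equation}\label{univ}
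\boxed{\ \frac{P}{\Pm}\le\frac{\eta}{\eta_\pm}
\left(\frac{\eta_C-\eta}{\eta_C-\eta_\pm}\right)^{\eta_C/\eta_\pm-1},\ }
\end{equation}
\emph{with the upper sign for $\eta>\eta_+$ and the lower sign for $\eta<\eta_-$. For any $0<\eta_-\le\eta_+<\eta_C$, there is a class for which Eq.~(\ref{univ}) is the exact boundary.}
\medskip

The dissipation laws do not appear in Eq.~(\ref{univ}). It follows that a class can approach $\eta_C$ at a nonvanishing fraction of the maximum power if and only if it can approach $\eta_C$ at maximum power.

Result 2 also gives a converse of Eq.~(\ref{old}). Suppose that the two isotherms share one family, with exponents $p^\pm$, and that Eq.~(\ref{old}) holds throughout the class. Then $\kappa p^+\le q_+\le\kappa/\delta$ and $p^-\ge q_-\ge1/\delta$. Every envelope in the family is therefore proportional to $t^{-1/\delta}$. Such an envelope has no linear piece, so every $t>0$ is a contact point and $f=\hat f$. Thus Eq.~(\ref{old}) forces the isotherms to follow an exact power law. In particular, the low-dissipation bounds force the $1/t$ law.

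\emph{Power laws with unequal exponents.} Let $\F_i=\{At^{-p_i}:A>0\}$. With $v=1/s$, Eq.~(\ref{main}) becomes
\begin{equation}\label{L}
\frac1\Pi=\max_{v>0}\min_iL_i(v),\qquad L_i(v)=v\,[1+w_ir(1-v^{p_i})].
\end{equation}
Each $L_i$ is strictly concave, with maximum $1/\Lambda_{p_i}(w_ir)$. So $\Pi$ is at least as large as every single-stroke curve.

This settles when non-adiabatic dissipation matters. Let the isotherms have the exponent $p$ and the adiabats the exponent $p'$. By Eq.~(\ref{q}), the bounds on $\eta_P$ keep their frictionless values if and only if
\begin{equation}
p\le p'\le p\,T_h/T_c .
\end{equation}
The whole boundary keeps its frictionless form if and only if $p'=p$. Indeed, $p'<p$ lowers $\eta_-$. For $p'>p$, the lower bound $\Lambda_{p'}(r)$ is of order $r^{1/p'}$ as $r\to0$, whereas the frictionless boundary is of order $r^{1/p}$.

For general exponents, there are three possibilities for the maximizer in Eq.~(\ref{L}). If it is $v=1$, then $\Pi=1$. If only one of the distinct functions $L_i$ is minimal there, then $\Pi$ equals that single-stroke curve. Otherwise it is a point $v_*\ne1$ where two distinct functions cross.

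Distinct functions with equal $w_i$ cross only at $v=1$. A crossing at $v_*\neq1$ therefore involves the hot stroke and a stroke $j\in\{c,a,b\}$. For $L_j$ to be minimal, $p_j$ must be the largest of $p_c,p_a,p_b$ if $v_*>1$, and the smallest if $v_*<1$. The crossing condition is
\begin{equation}\label{cross}
\frac{v_*^{p_j}-1}{v_*^{p_h}-1}=\kappa .
\end{equation}
The left side is a chord slope of the function $z^{p_j/p_h}$, with $z=v_*^{p_h}$. It is at most one if $p_j\le p_h$. If $p_j>p_h$, it increases strictly from $1$ to $\infty$ and passes through $p_j/p_h$ at $v_*=1$. So there is at most one relevant crossing. It has $v_*>1$ when $p_h<\max(p_c,p_a,p_b)<\kappa p_h$, and $v_*<1$ when $\min(p_c,p_a,p_b)>\kappa p_h$.

At the crossing, $L_i'(v_*)=1-re_i$ with $e_i=w_i[(1+p_i)v_*^{p_i}-1]$. The crossing is the maximizer exactly when $1/r$ lies between $e_h$ and $e_j$, and then
\begin{equation}\label{bridge}
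\frac1\Pi=v_*\,[1-r(v_*^{p_j}-1)].
\end{equation}
For $v_*>1$, the strict convexity of $z^{p_j/p_h}$ gives $e_j>e_h>\kappa p_h=q_+$. Equation (\ref{bridge}) then holds on a whole interval of efficiencies above $\eta_+$. Inside this interval neither $L_h$ nor $L_j$ is stationary at $v_*$, so $\Pi$ strictly exceeds all four single-stroke curves. The best engines must share the dissipation between two strokes. This does not happen for a common exponent.

As an example, take $1/t$ isotherms and $1/t^2$ adiabats. Equation (\ref{q}) gives
\begin{equation}
\frac{\eta_C}{2}\le\eta_P\le\max\left\{\frac{\eta_C}{2-\eta_C},\ \frac{2\eta_C}{3}\right\},
\end{equation}
so the upper bound is raised when $\eta_C<1/2$. A similar gain from $1/t^2$ losses was found for the Otto cycle in Ref.~\cite{chen}. For $\kappa>2$ we have $v_*=\kappa-1$, $e_h=\kappa(2\kappa-3)$ and $e_a=3(\kappa-1)^2-1$. The complete boundary is
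\begin{equation}\label{table}
\Pi=\begin{cases}
4r/(1+r)^2, & r\ge1,\\[2pt]
1, & 1/\kappa\le r\le1,\\[2pt]
4\kappa r/(1+\kappa r)^2, & 1/e_h\le r\le1/\kappa,\\[2pt]
\{(\kappa-1)[1-\kappa(\kappa-2)r]\}^{-1}, & 1/e_a\le r\le1/e_h,\\[2pt]
\frac{3\sqrt3}{2}\,r^{1/2}(1+r)^{-3/2}, & r\le1/e_a.
\end{cases}
\end{equation}
For $\kappa\le2$ the third and fourth pieces are absent, and the second and fifth meet at $r=1/2$.

The fourth piece can be checked by hand. Take $T_h=3$, $T_c=1$, $\Delta S=12$, $f_h=3/t$ and $f_a=f_b=2/t^2$, in the limit of negligible cold dissipation. Then $W_0=24$. The inequalities $9/t+4t\ge12$ and $2/t^2+4t\ge6$ are tight, so $\Pm=4$. At $t_h=3$ and $t_a=t_b=2$ the engine has $\eta=20/33$, $r=1/10$ and $P/\Pm=5/7$, in agreement with Eq.~(\ref{table}). The single-stroke values at this efficiency are $120/169$, $40/121$ and $\sqrt{675/1331}$, all of which are smaller.

\emph{Laws that are not power laws.} Equation (\ref{main}) also shows how corrections to the $1/t$ law affect the trade-off, the question raised in Ref.~\cite{izu}. We give one family for each sign of the $1/t^2$ term, and use it on all four strokes.

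For the laws $A/t+B/t^2$ with $A,B>0$, we have $M(s)=\max(s^{-1},s^{-2})$. The low-efficiency boundary remains $\Lambda_1(r)$. The high-efficiency boundary moves out to $\Lambda_2(\kappa r)$, and $\eta_+=2\eta_C/(3-\eta_C)$.

For finite sums of laws $A/(t+t_0)$ with $t_0>0$, the correction is negative and $M(s)=\max(1,s^{-1})$. The high-efficiency boundary remains $\Lambda_1(\kappa r)$, but $\eta_-$ drops to zero.

\emph{Performance that every engine reaches.} The boundary $\Pi$ describes the best engines of a class. There is a companion bound for the worst ones. Assume that $t^{p_i}f_i(t)$ is nonincreasing for some $p_i>0$. All four laws then diverge at zero, and the maximum power is attained at durations $t_i^*>0$. Put $m_i=T_if_i(t_i^*)+\Pm t_i^*$, so that $\sum_im_i=W_0$. At any durations, $W=\sum_iW_i$ with $W_i=m_i-T_if_i(t_i)$.

For a target efficiency $\eta$, with $r=\eta_C/\eta-1$, define
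\[
x_i=\min\{w_ir,1/p_i\},\qquad z_i=\frac{x_i}{1+x_i},\qquad z_i^*=\frac{T_if_i(t_i^*)}{m_i}.
\]
If $z_i^*\le z_i$, keep $t_i=t_i^*$, so that $W_i/t_i=\Pm$. Otherwise lengthen the stroke to $t_i=t_i^*(z_i^*/z_i)^{1/p_i}$. Then $T_if_i(t_i)\le z_im_i$, and by Eq.~(\ref{single}),
\[
\frac{W_i}{t_i}\ge\Pm\,\frac{(1-z_i)\,z_i^{1/p_i}}{(1-z_i^*)\,(z_i^*)^{1/p_i}}\ge\Pm\,\Lambda_{p_i}(x_i).
\]
In both cases $T_iS_i\le x_iW_i$, and hence $T_cS_i\le rW_i$. Summing over the strokes shows that every such engine has an operating point with efficiency at least $\eta$ and
\begin{equation}\label{guar}
\frac{P}{\Pm}\ge\min_i\,\Lambda_{p_i}\big(\min\{w_ir,1/p_i\}\big).
\end{equation}

For power laws this cannot be improved. Let the amplitudes of all strokes except the minimizing one tend to zero. Then $\Pm$ tends to the maximum power of the single-stroke engine, and at equal $t_i$ that engine has at least as much power and efficiency. When all $p_i=1$, Eq.~(\ref{guar}) says that the efficiency $\frac12\eta_C\big(1+\sqrt{1-P/\Pm}\big)$ is always within reach. This special case was proposed in Ref.~\cite{hr} and derived in Ref.~\cite{ye}.

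\section{Conclusion}

We obtained the exact power--efficiency boundary of Carnot-like heat engines whose four strokes follow arbitrary families of dissipation laws closed under rescaling and addition. The laws enter only through the dilation functions of their convex envelopes. The extreme values of the efficiency at maximum power already imply a sharp bound at all powers. For power laws, non-adiabatic dissipation leaves the boundary unchanged only if its exponent equals that of the isotherms, and the optimal engines need not be found in the asymmetric dissipation limits.

These results concern the phenomenological model in which the loss of each stroke depends on its own duration, with the power measured relative to the maximum of the same engine. If a particular working substance restricts the amplitudes or time scales of its laws, the inequality (\ref{ineq}) still applies, but it need not be sharp.

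\end{document}
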